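# A short proof of the existence and uniqueness of weak shock profiles for the Navier–Stokes–Fourier–Korteweg system

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Han proved that weak Lax shocks of a viscous, heat-conducting, capillary ideal gas have unique monotone profiles, with sharp pointwise estimates. His proof rests on Fenichel's geometric singular perturbation theory. We prove the full theorem without a slow manifold or a center manifold. We follow the unstable orbit of the left state and divide two of its coordinates by $(v-v_-)(v_+-v)$. The quotient solves a stable linear equation with small forcing, and variation of constants gives the connection and all the estimates.

## 1. The theorem

Fix $R,\mu,\alpha,\kappa>0$ and $\gamma>1$. A prime always denotes $d/d\xi$, where $\xi=x-\sigma t$. For functions $(v,u,\theta)$ of $\xi$, put

$$
p=\frac{R\theta}{v},\qquad K=\frac{\kappa v'^2}{2v^5},\qquad E=\frac{R\theta}{\gamma-1}+K+\frac{u^2}{2},\qquad
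\Pi=p-\frac{\mu u'}{v}+\kappa\Big(\frac{v''}{v^5}-\frac{5v'^2}{2v^6}\Big).
$$

The traveling wave equations of the Navier–Stokes–Fourier–Korteweg system in Lagrangian coordinates are

$$
-\sigma v'-u'=0,\qquad -\sigma u'+\Pi'=0,\qquad
-\sigma E'+(\Pi u)'=\Big(\frac{\alpha\theta'}{v}+\frac{\kappa v'u'}{v^5}\Big)'. \tag{1}
$$

Let $U_\pm=(v_\pm,u_\pm,\theta_\pm)$ be states with $v_\pm,\theta_\pm>0$. A *profile* is a classical solution $U=(v,u,\theta)$ of (1) on $\mathbb R$ with $v,\theta>0$ and $U(\pm\infty)=U_\pm$. Nothing is assumed about its derivatives at infinity. It is *monotone* if each component is monotone.

Write $p_\pm=R\theta_\pm/v_\pm$, $E_\pm=R\theta_\pm/(\gamma-1)+u_\pm^2/2$ and $[f]=f_+-f_-$. The Rankine–Hugoniot conditions and the Lax 3-shock condition are

$$
\sigma[v]+[u]=0,\qquad \sigma[u]=[p],\qquad \sigma[E]=[pu], \tag{2}
$$

$$
\sqrt{\gamma p_+/v_+}<\sigma<\sigma_-:=\sqrt{\gamma p_-/v_-}. \tag{3}
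$$

Finally, set

$$
\varepsilon=|v_+-v_-|,\qquad Q(v)=(v-v_-)(v_+-v),\qquad
C_*=\frac{R\gamma(\gamma+1)\sigma_-}{2\big(\mu R\gamma+\alpha(\gamma-1)^2\big)}.
$$

**Theorem.** *Let $\Omega\subset(0,\infty)^2$ be compact. There are positive constants $\varepsilon_0,c,C,C_2,C_3,\dots$, depending only on $\Omega,R,\mu,\alpha,\kappa,\gamma$, with the following property. Suppose that $(v_-,\theta_-)\in\Omega$, that (2) and (3) hold, and that $\varepsilon<\varepsilon_0$. Then a monotone profile exists, and it is unique up to translation among monotone profiles. If it is normalized by $v(0)=(v_-+v_+)/2$, the following hold on $\mathbb R$.*

**(a)** $|\sigma-\sigma_-|\le C\varepsilon$.

**(b)** $C^{-1}Q(v)\le v'\le CQ(v)$ *and* $|v'-C_*Q(v)|\le C\varepsilon Q(v)$.

**(c)** $v'>0$, $u'<0$ *and* $\theta'<0$. *Both $|u'|$ and $|\theta'|$ lie between $C^{-1}v'$ and $Cv'$, and*
$$
|u'+\sigma_-v'|\le C\varepsilon v',\qquad \Big|\theta'+\frac{(\gamma-1)p_-}{R}v'\Big|\le C\varepsilon v'.
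$$

**(d)** $|U'(\xi)|\le C\varepsilon^2e^{-c\varepsilon|\xi|}$. *For* $\pm\xi\ge0$, *also* $|U(\xi)-U_\pm|\le C\varepsilon e^{-c\varepsilon|\xi|}$.

**(e)** $|U^{(k)}|\le C_k\varepsilon^{k-1}v'$ *for every* $k\ge2$.

With (e) restricted to $k=2,3,4$, this is Han's theorem [1, Theorem 1.1], including its uniformity in the left state. It is used in the stability analysis of Han and Kim [2].

### Previous results

If capillarity or heat conduction is absent, the profile equations are planar. Profiles of arbitrary amplitude were obtained in those cases by Gilbarg [3], Hagan and Slemrod [4], and Folino, Lattanzio and Plaza [5]. In higher dimensions, the standard tool for weak shocks is the center manifold reduction of Majda and Pego [6] and Pego [7]. See Duan and Li [8] for a recent application to a related system.

For (1), the only proof we know is Han's. He derives a third-order equation for $v$ and rescales it to a slow–fast system. He enlarges that system to five dimensions to obtain uniform constants, and applies Fenichel's theorem [9] with $C^6$ dependence on parameters. He then proves that the end states lie on the slow manifold and factors the reduced vector field. For uniqueness, he passes to a second first-order system and uses the unstable manifold theorem.

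### What is new

The contribution is the proof. It uses one first-order system, in unknowns $(v,Y)\in\mathbb R\times\mathbb R^2$. The quotient $Z=Y/Q(v)$ satisfies

$$
Z'=A_0(Z-Z_*)+O(\varepsilon),
$$

where $A_0$ is a constant stable matrix and $Z_*$ is a constant vector. Hence $Z=Z_*+O(\varepsilon)$ along the unstable orbit. The first component of this relation is the sharp estimate (b), which forces the orbit to converge to $U_+$.

Thus the whole slow-manifold construction is removed. Apart from calculus and basic ODE theory, we use only the following textbook fact, which Han's proof also needs.

**Unstable manifold theorem, one-dimensional case** [10, §9.2]. *Suppose that the Jacobian of a smooth vector field at an equilibrium $x_0$ has a simple eigenvalue $\lambda>0$, and that its other eigenvalues have negative real parts. Then, up to translation, exactly two nonconstant maximal solutions $x(\xi)$ tend to $x_0$ as $\xi\to-\infty$. Their directions $(x-x_0)/|x-x_0|$ tend to the two opposite unit eigenvectors for $\lambda$.*

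We apply it to each fixed shock. We need no information about the size of the manifold or its dependence on parameters.

Section 2 is the complete proof. Section 3 recovers Han's corollary and shows that uniqueness holds without the monotonicity assumption.

**Credit for ideas.** The eigenvalue count in Step 3 and its use for uniqueness follow [1]. The combination $v^{-5/2}v'$ in Step 1 is the variable of [11], also used in [1]. Following an orbit of a saddle through a trapping region is classical in the plane [3]. Related devices for weak shocks of other systems appear in [12, Appendix A] (comparison of components) and in [13] (an invariant region).

## 2. Proof of the theorem

Constants, including those in $O(\cdot)$, depend only on $\Omega$, the physical constants and, where relevant, the order of a derivative. We start with $\varepsilon_0=1$ and decrease it finitely many times.

### Step 1. A first-order system

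Define the Rayleigh line $\ell$ and two quadratic polynomials:

$$
\ell(v)=p_--\sigma^2(v-v_-),\qquad T(v)=v\,\ell(v),\qquad W(v)=\int_{v_-}^v\ell(s)\,ds.
$$

The first two conditions in (2) give $p_+=\ell(v_+)$, so $T(v_\pm)=R\theta_\pm$. Also $v_+\ne v_-$, since otherwise $p_+=p_-$, contrary to (3). The third condition in (2) becomes
$$\frac{R[\theta]}{\gamma-1}+\frac{p_++p_-}{2}[v]=0,$$
and its second term is $W(v_+)$. So the quadratic $T-R\theta_-+(\gamma-1)W$ vanishes at $v_-$ and at $v_+$. Comparing leading coefficients, we get

$$
T-R\theta_-+(\gamma-1)W=\tfrac{\gamma+1}{2}\sigma^2Q. \tag{4}
$$

Differentiating at $v_-$ gives $\gamma p_--\sigma^2v_-=\frac{\gamma+1}{2}\sigma^2[v]$. The left side is positive by (3). Hence $v_+=v_-+\varepsilon$ and $\sigma^2=\gamma p_-/(v_-+\frac{\gamma+1}{2}\varepsilon)$. This proves (a).

Given the first two equations in (1), the third is equivalent to

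$$
\Big(\frac{\alpha\theta'}{\sigma v}+\frac{R\theta}{\gamma-1}-K\Big)'+\Pi v'=0. \tag{5}
$$

Therefore (1) follows from

$$
u=u_--\sigma(v-v_-),\qquad \Pi=\ell(v),\qquad
\frac{\alpha\theta'}{\sigma v}+\frac{R(\theta-\theta_-)}{\gamma-1}-K+W(v)=0. \tag{6}
$$

*Conversely, every profile satisfies (6), and $v',\theta'\to0$ as $\xi\to-\infty$.* To see this, integrate the first two equations in (1). We obtain the formula for $u$, and $\Pi=\ell(v)+m$ for a constant $m$. Put
$$P=\kappa v^{-5/2}v'+\tfrac25\mu\sigma v^{5/2}.$$
As $\xi\to-\infty$, we have $P'=v^{5/2}(\Pi-p)\to v_-^{5/2}m$. By the mean value theorem, there is $\eta=\eta(\xi)\in(\xi-1,\xi)$ with $v'(\eta)=v(\xi)-v(\xi-1)\to0$. Thus $P(\eta)\to\frac25\mu\sigma v_-^{5/2}$. This forces $m=0$, since otherwise $|P|\to\infty$.

Now $P'\to0$, so $P(\xi)-P(\eta)\to0$, and hence $v'(\xi)\to0$. By (5), the last equation in (6) holds up to an additive constant, so $\theta'$ has a limit at $-\infty$. Since $\theta$ converges, that limit is zero, and so is the constant.

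We use the unknowns $v$ and

$$
Y=(Y_1,Y_2)=\big(v',\;T(v)-R\theta\big),
$$

and write $\beta=R\sigma/(\alpha(\gamma-1))$ and $T_v=dT/dv$. By (4), the last two equations in (6) read

$$
Y_2=\mu\sigma Y_1+\kappa\Big(\frac{Y_1'}{v^4}-\frac{5Y_1^2}{2v^5}\Big),\qquad
\frac{T_vY_1-Y_2'}{\beta v}+\frac{\gamma+1}{2}\sigma^2Q-Y_2-(\gamma-1)K=0.
$$

Equivalently,

$$
v'=Y_1,\qquad Y'=A(v)Y+Q(v)\,b(v)+Y_1^2\,n(v), \tag{7}
$$

where

$$
A=\begin{pmatrix}-\mu\sigma v^4/\kappa& v^4/\kappa\\ T_v&-\beta v\end{pmatrix},\qquad
b=\begin{pmatrix}0\\ \frac{\gamma+1}{2}\sigma^2\beta v\end{pmatrix},\qquad
n=\begin{pmatrix}5/(2v)\\ -(\gamma-1)\kappa\beta/(2v^4)\end{pmatrix}.
$$

This system is smooth for $v>0$. Every profile gives a solution of (7) that tends to $(v_-,0)$ at $-\infty$. Every solution of (7) gives a solution of (1) through

$$
u=u_--\sigma(v-v_-),\qquad R\theta=T(v)-Y_2. \tag{8}
$$

### Step 2. A linear estimate

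Let $A_0,b_0$ be the values of $A,b$ at $v=v_-$ with $\sigma$ replaced by $\sigma_-$. With $a=v_-^4/\kappa$ and $d=R\sigma_-v_-/(\alpha(\gamma-1))$, they are

$$
A_0=\begin{pmatrix}-\mu\sigma_-a&a\\-(\gamma-1)p_-&-d\end{pmatrix},\qquad
b_0=\begin{pmatrix}0\\ \frac{\gamma+1}{2}\sigma_-^2d\end{pmatrix}.
$$

By (a), $A=A_0+O(\varepsilon)$ and $b=b_0+O(\varepsilon)$ on $[v_-,v_+]$. Using $\sigma_-d=R\gamma p_-/(\alpha(\gamma-1))$, we find

$$
Z_*:=-A_0^{-1}b_0
=\frac{\frac{\gamma+1}{2}\sigma_-^2d}{(\gamma-1)p_-+\mu\sigma_-d}\begin{pmatrix}1\\ \mu\sigma_-\end{pmatrix}
=C_*\begin{pmatrix}1\\ \mu\sigma_-\end{pmatrix}.
$$

Along $X'=A_0X$, the form $N=(\gamma-1)p_-X_1^2+aX_2^2$ satisfies $N'\le-2\min(\mu\sigma_-a,d)\,N$, because the cross terms cancel. Hence $|e^{sA_0}|\le Ce^{-cs}$ for $s\ge0$, uniformly on $\Omega$.

Now suppose that $X'=A_0X+g$ on $J=(-\infty,\xi_*)$, where $\xi_*\le\infty$ and both $X$ and $g$ are bounded. Variation of constants gives $X(\xi)=\int_0^\infty e^{sA_0}g(\xi-s)\,ds$. So there is a uniform constant $M$ such that

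$$
\sup_J|X|\le M\sup_J|g|. \tag{9}
$$

### Step 3. The unstable orbit, and uniqueness

Write $y=v-v_-$, $A_-=A(v_-)$ and $b_-=b(v_-)$. The linearization of (7) at $(v_-,0)$ is
$$y'=Y_1,\qquad Y'=A_-Y+\varepsilon y\,b_-.$$
Its characteristic polynomial is

$$
\lambda^3+a_2\lambda^2+a_1\lambda-\varepsilon a_0,\qquad
a_2=-\operatorname{tr}A_-,\quad a_1=\det A_-,\quad a_0=a\,(b_-)_2.
$$

For small $\varepsilon$, the $a_i$ lie between two positive constants, by Step 2. So there is a root $\lambda$ with $0<\lambda\le\varepsilon a_0/a_1$. The other two roots have sum $-a_2-\lambda<0$ and product $\varepsilon a_0/\lambda>0$. They therefore have negative real parts.

An eigenvector $(y,Y)$ for $\lambda$ satisfies $(\lambda I-A_-)Y=\varepsilon y\,b_-$. The matrix $\lambda I-A_-=-A_0+O(\varepsilon)$ is invertible. Hence $y\ne0$ and $Y/(\varepsilon y)=Z_*+O(\varepsilon)$.

By the unstable manifold theorem, exactly two nonconstant solutions of (7), up to translation, tend to $(v_-,0)$ at $-\infty$. Near $-\infty$, one has $v>v_-$ and the other has $v<v_-$. A monotone profile is nonconstant and has $v\ge v_-$, so it must come from the first. **This proves uniqueness.**

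From now on, $(v,Y)$ is that first solution. Since $Q(v)/(\varepsilon y)\to1$ as $v\to v_-$,

$$
\lim_{\xi\to-\infty}\frac{Y}{Q(v)}=Z_*+O(\varepsilon). \tag{10}
$$

### Step 4. Division by $Q$, and existence

While $v_-<v<v_+$, put $Z=Y/Q(v)$. By (7) and the quotient rule,

$$
v'=Q(v)Z_1,\qquad Z'=A_0(Z-Z_*)+G(v,Z), \tag{11}
$$

where

$$
G=(A(v)-A_0)Z+(b(v)-b_0)+Q(v)Z_1^2\,n(v)-(v_++v_--2v)Z_1Z.
$$

The division has produced no singularity. Moreover, $G$ is a polynomial in $Z$ whose coefficients are $O(\varepsilon)$ on $[v_-,v_+]$. So on the compact set $D=[v_-,v_+]\times\{|Z-Z_*|\le1\}$,

$$
|G|+|\partial_ZG|=O(\varepsilon),\qquad\text{and partial derivatives of $G$ of every order are }O(1). \tag{12}
$$

By (10), the inequalities $v_-<v<v_+$ and $|Z-Z_*|<1$ hold near $-\infty$ if $\varepsilon$ is small. Let $J=(-\infty,\xi_*)$ be the largest such interval on which the solution exists and both inequalities hold. Apply (9) to $X=Z-Z_*$. For small $\varepsilon$, (12) gives

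$$
\sup_J|Z-Z_*|\le C\varepsilon\le\tfrac12\min(1,C_*). \tag{13}
$$

In particular, on $J$,

$$
h:=\log\frac{v-v_-}{v_+-v}\qquad\text{satisfies}\qquad h'=\varepsilon Z_1\in\big[\tfrac12C_*\varepsilon,\ \tfrac32C_*\varepsilon\big]. \tag{14}
$$

Suppose that $\xi_*<\infty$. Then $h$ has a finite limit at $\xi_*$, so $v$ has a limit in $(v_-,v_+)$. Since $Y=QZ$ is bounded, the solution continues past $\xi_*$. By (13), both strict inequalities persist a little beyond $\xi_*$. This contradicts the choice of $J$.

Hence $J=\mathbb R$. By (14), $v$ increases strictly from $v_-$ to $v_+$, and so $Y=QZ\to0$ at both ends. By (8), (2) and $T(v_\pm)=R\theta_\pm$, we obtain a solution of (1) with limits $U_\pm$. **The first component of (13) gives (b).** Step 5 will show that $\theta$ is decreasing and positive.

### Step 5. The remaining estimates

Regard $Q=Q(v(\xi))$ as a function of $\xi$, and note that $0<Q\le\varepsilon^2$. We claim that, on $\mathbb R$,

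$$
Z^{(k)}=O(\varepsilon^k),\qquad Q^{(k)}=O(\varepsilon^kQ)\qquad(k\ge0). \tag{15}
$$

The case $k=0$ follows from (13). Let $k\ge1$, and assume the claim for all lower orders. Leibniz's rule applied to $v'=QZ_1$ gives

$$
v^{(j)}=O(\varepsilon^{j-1}Q)=O(\varepsilon^{j+1})\qquad(1\le j\le k). \tag{16}
$$

Applied to $Q'=(v_++v_--2v)v'$, it then gives $Q^{(k)}=O(\varepsilon^kQ)$.

Next, differentiate the equation for $Z$ in (11) $k$ times:

$$
(Z^{(k)})'=A_0Z^{(k)}+(\partial_ZG)Z^{(k)}+g_k.
$$

By the chain rule, each term of $g_k$ is a partial derivative of $G$ times a product of derivatives whose orders add up to $k$. The factors are $v^{(j)}$ with $1\le j\le k$ and components of $Z^{(j)}$ with $1\le j<k$. Hence $g_k=O(\varepsilon^k)$.

The function $Z^{(k)}$ is bounded, because (11) expresses it as a continuous function of $(v,Z)\in D$. By (12) we may assume that $M\sup_D|\partial_ZG|\le\frac12$, a condition independent of $k$. Then (9) gives

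$$
\sup|Z^{(k)}|\le\tfrac12\sup|Z^{(k)}|+O(\varepsilon^k).
$$

This proves (15), and with it (16) for all $j$.

The polynomial $T-\sigma^2Q$ is affine in $v$, with slope $p_--\sigma^2v_+=-(\gamma-1)p_-+O(\varepsilon)$. By (8),
$$R\theta=(T-\sigma^2Q)+(\sigma^2-Z_2)Q.$$
So (15), (16) and (b) give, for every $k\ge1$,

$$
v^{(k)}=O(\varepsilon^{k-1}v'),\qquad u^{(k)}=-\sigma v^{(k)},\qquad
R\theta^{(k)}=-(\gamma-1)p_-v^{(k)}+O(\varepsilon^kv').
$$

**For $k\ge2$ this proves (e). For $k=1$ and small $\varepsilon$, together with (a), it proves (c).** In particular, $\theta$ decreases to $\theta_+>0$. So the solution is a monotone profile.

Finally, the normalization of the profile means that $h(0)=0$. By (14),

$$
Q=\frac{\varepsilon^2e^h}{(1+e^h)^2}\le\varepsilon^2e^{-|h|}\le\varepsilon^2e^{-C_*\varepsilon|\xi|/2}.
$$

Since $|U'|\le CQ$, this gives the first bound in (d). Integrating it from $\pm\infty$ gives the second. **This proves (d)** and completes the proof. $\qquad\blacksquare$

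## 3. Two supplements

Neither statement is needed for the theorem. Both are made under its hypotheses. The first is the second-order estimate of [1, Corollary 1.3].

**Corollary.** *Along the profile, uniformly in $\xi$ and in $(v_-,\theta_-)\in\Omega$,*

$$
\frac{p-p_+}{v-v_+}-\frac{p-p_-}{v-v_-}
=\frac{\gamma(\gamma+1)p_-}{2v_-^2}\cdot\frac{\mu R\gamma}{\mu R\gamma+\alpha(\gamma-1)^2}\,\varepsilon+O(\varepsilon^2).
$$

*Proof.* By (8), $p-p_\pm=-\sigma^2(v-v_\pm)-Y_2/v$. So the left side equals $\varepsilon Z_2/v$. By (13), this is $\varepsilon\mu\sigma_-C_*/v_-+O(\varepsilon^2)$, which is the right side. $\blacksquare$

The second strengthens the uniqueness statement of [1].

**Proposition.** *Every profile, monotone or not, is a translate of the one constructed above.*

*Proof.* By Steps 1 and 3, it suffices to show that every profile has $v>v_-$. We use the entropy balance. Put $H=\alpha\theta'/(\sigma v)$ and

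$$
L=\frac{R}{\gamma-1}\log\frac{\theta}{\theta_-}+R\log\frac{v}{v_-}+\frac{H}{\theta}.
$$

Step 1 gives $L(-\infty)=0$. Since $\Pi v'=pv'+\mu\sigma v'^2/v+K'$, equation (5) gives

$$
L'=-\frac{\mu\sigma v'^2}{v\theta}-\frac{\alpha\theta'^2}{\sigma v\theta^2}\le0.
$$

Suppose that $v(\xi_0)=v_-$. By (6), at $\xi_0$,

$$
L=\frac{R}{\gamma-1}\Big(\frac{\theta_-}{\theta}-1-\log\frac{\theta_-}{\theta}\Big)+\frac K\theta\ge0.
$$

Hence $v'=\theta'=0$ on $(-\infty,\xi_0]$, so $(v,Y)=(v_-,0)$ there. By uniqueness for (7), the solution is constant, which contradicts $v(+\infty)=v_+$. So $v$ never equals $v_-$. Since $v_+>v_-$, we have $v>v_-$ everywhere. $\blacksquare$
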